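\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\df}{d_{\mathrm{frac}}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Long-time behavior of a nonlocal Cahn-Hilliard equation with reaction:
a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Iuorio and Melchionna on the nonlocal
Cahn-Hilliard equation with logarithmic potential, degenerate mobility, and
reaction. The existence and the finite fractal dimension of the global
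attractor follow from the energy inequality that gives uniqueness, by Rellich's
theorem and a count of separated trajectories. The same count produces an
exponential attractor. We also recover the existence of equilibria and the
convergence to them, without using separation from the pure phases.
\end{abstract}

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of the solutions of
\begin{subequations}\label{CH}
\begin{align}
\partial_t u-\nabla\cdot(\mu(u)\nabla v)&=g(x,u)
  &&\text{in }\Omega\times(0,\infty),\\
v&=f'(u)+K*(1-2u)&&\text{in }\Omega\times(0,\infty),\\
\mathbf n\cdot\mu(u)\nabla v&=0&&\text{on }\partial\Omega\times(0,\infty),\\
u(0)&=u_0&&\text{in }\Omega.
\end{align}
\end{subequations}
Here $\Omega\subset\mathbb R^d$ is a bounded, connected Lipschitz domain with
outer normal $\mathbf n$, the convolution is
$(K*\rho)(x)=\int_\Omega K(x-y)\rho(y)\,\mathrm dy$, and
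\[
f(u)=u\log u+(1-u)\log(1-u),\qquad \mu(u)=u(1-u).
\]

The unknown $u\in[0,1]$ is a concentration in a binary mixture. For $g=0$, the
system is the nonlocal counterpart of the Cahn-Hilliard model \cite{CH} which
Giacomin and Lebowitz \cite{GL} obtained from particle dynamics. Its
well-posedness was studied in \cite{GZ} and its attractors in \cite{GG}.
Reaction terms appear in models of cell proliferation \cite{KS}, inpainting
\cite{BEG}, and copolymers \cite{BO}. They destroy the conservation of mass and
the gradient-flow structure. The identity $\mu f''=1$ is unaffected, and it
turns the equation into
\begin{equation}\label{par}
\partial_tu-\Delta u=\nabla\cdot J(u)+g(x,u),\qquad
J(u):=\mu(u)\nabla\bigl(K*(1-2u)\bigr).
\end{equation}

Melchionna and Rocca \cite{MR} established well-posedness, regularity, and
separation from the pure phases for \eqref{CH}. Building on this, Iuorio and
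Melchionna \cite{IM} proved three theorems: there is a connected global
attractor of finite fractal dimension, there is an exponential attractor, and
there are equilibria, to which solutions converge for two classes of reactions.
Their proof of the first theorem uses a uniform $H^1$ bound, $H^2$ regularity,
the differentiability of the semigroup, a smoothing estimate for the linearized
equation, and the trace formula. Their proof of convergence to a pure phase uses
the separation theorem of \cite{MR}. We prove all three theorems without any of
these tools.

There are general methods that avoid linearization; see \cite{CS} for a survey.
Applied to \eqref{par}, they supplement the energy inequality for the difference
$z$ of two solutions,
\begin{equation}\label{intro}
\ddt\|z\|_{L^2}^2+\|\nabla z\|_{L^2}^2\le\Lambda\|z\|_{L^2}^2,
\end{equation}
with a second estimate. Squeezing \cite{La,EFNT} needs a bound on the high modes
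of $z$, and smoothing \cite{EMZ} needs a bound on $z(1)$ in a stronger norm. The
method of short trajectories \cite{MP} needs a bound on $\partial_tz$, in order
to apply the Aubin-Lions lemma in a space of functions of $x$ and $t$. The last
method is the closest to ours, since it also exploits the time integral of the
gradient term in \eqref{intro}. A form of it is used in \cite[Sec.~4]{IM}, and
\cite{PPZ} is a recent application.

Our observation is that \eqref{intro} alone is enough. Take trajectories that
start in a ball of radius $r$ and are $r/2$ apart at time $1$. By \eqref{intro},
their mutual distances are at least $cr$ at every earlier time. By \eqref{intro}
again, at some earlier time most of them are within $H^1$-distance $Cr$ of the
trajectory of the center. Rellich's theorem then bounds their number,
independently of $r$. This is Lemma~\ref{count}, and it gives both the
compactness and the dimension bound. We are not aware of an earlier use of this
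count. The subsequent iteration of coverings is classical
\cite{La,EFNT,EMZ,Pr,CS}, and we write it out in full.

For the equilibria, a truncation reduces existence to one application of
Schauder's theorem, with no limit process. For the convergence to a pure phase
we keep from \cite{IM} the monotonicity of the mass, and we replace the
separation theorem by a level-set inequality of De Giorgi type \cite{DG}, which
follows in a few lines from Poincar\'e's inequality.

\textbf{Plan of the paper.} Section~\ref{sec:main} contains the hypotheses, the
proof of \eqref{intro}, and the statements. The global attractor is treated in
Section~\ref{sec:ga}, the exponential attractor in Section~\ref{sec:ea}, and the
equilibria in Section~\ref{sec:eq}. The Appendix constructs the solutions, so
that no result of \cite{MR,IM} is assumed.

\section{Assumptions and main results}\label{sec:main}

\subsection{Assumptions}

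Let $H=L^2(\Omega)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$.
Let $V=H^1(\Omega)$, with $\|z\|_V^2=\|z\|^2+\|\nabla z\|^2$. We write $\bar z$
for the mean of $z$ over $\Omega$, and $g(u)$ for $g(\cdot,u(\cdot))$. The
following hypotheses are in force throughout.
\begin{description}
\item[(K)] For $p=2$ and $p=\infty$, convolution with $K$ maps $L^p(\Omega)$
into $W^{1,p}(\Omega)$, and
$\|\nabla(K*\rho)\|_{L^p(\Omega)}\le r_p\|\rho\|_{L^p(\Omega)}$.
\item[(U0)] The initial datum belongs to
$X:=\{u\in H:\ 0\le u\le1\text{ a.e.}\}$.
\item[(G)] The function $g:\Omega\times[0,1]\to\mathbb R$ is measurable in $x$.
There is $\ell$ such that, for a.a.\ $x$, the function $g(x,\cdot)$ is
$\ell$-Lipschitz and $g(x,0)\ge0\ge g(x,1)$.
\end{description}
By (G), $-\ell s\le g(x,s)\le\ell(1-s)$, so that $|g|\le\ell$. These hypotheses
are implied by those of \cite{IM}, where in addition $d\le3$, $g$ is $C^{1,1}$
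in $s$, and more is required of $K$.

\subsection{Preliminaries}

\begin{definition}
A \emph{weak solution} of \eqref{CH} is a function $u$ which belongs to
$L^2(0,T;V)\cap H^1(0,T;V^*)$ for every $T>0$, takes values in $X$, and
satisfies $u(0)=u_0$ and
\begin{equation}\label{weak}
\langle\dot u,\psi\rangle+(\nabla u+J(u),\nabla\psi)=(g(u),\psi)
\qquad\text{for all }\psi\in V\text{ and a.a. }t>0.
\end{equation}
An \emph{equilibrium} is a weak solution that does not depend on $t$.
\end{definition}

Functions in this class are continuous in time with values in $H$, and satisfy
$\ddt\|u\|^2=2\langle\dot u,u\rangle$ (see \cite{LM}). For $u_1,u_2\in X$ and
$z=u_1-u_2$ we have
\[
J(u_1)-J(u_2)=(1-u_1-u_2)\,z\,\nabla\bigl(K*(1-2u_1)\bigr)
-2\mu(u_2)\nabla(K*z).
\]
Since $0\le\mu\le1/4$, hypothesis (K) gives
\begin{equation}\label{J}
\|J(u_1)\|_{L^\infty(\Omega)}\le\frac{r_\infty}4,\qquad
\|J(u_1)-J(u_2)\|\le L\|z\|,\qquad L:=r_\infty+\frac{r_2}2.
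\end{equation}
Now let $z=u_1-u_2$ be the difference of two weak solutions. As in the
uniqueness proof of \cite{MR}, we test the difference of the equations with $2z$
and use $2L\|z\|\|\nabla z\|\le L^2\|z\|^2+\|\nabla z\|^2$. This gives
\begin{equation}\label{diff}
\ddt\|z\|^2+\|\nabla z\|^2\le L^2\|z\|^2+2\bigl(g(u_1)-g(u_2),z\bigr)
\le\Lambda\|z\|^2,\qquad\Lambda:=L^2+2\ell.
\end{equation}
Adding $\|z\|^2$ to both sides and applying Gronwall's lemma, we obtain
\begin{equation}\label{key}
\|z(t)\|^2+\int_0^t\|z\|_V^2\le M^2\|z(0)\|^2\quad\text{for }0\le t\le1,
\qquad M^2:=e^{\Lambda+1}.
\end{equation}
In particular, weak solutions are unique. They exist for every $u_0\in X$ by
Lemma~\ref{wp} in the Appendix. Hence $S(t)u_0:=u(t)$ is a semigroup of
Lipschitz maps on $X$, which carries the metric of $H$. (The definition in
\cite{IM} also asks that $K*(1-2u)$ be continuous in time in
$W^{1,\infty}(\Omega)$. We do not use this. By uniqueness, the semigroup is the
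same.)

\subsection{Main results}

Balls are closed balls of $H$ unless stated otherwise. We set
$\dist(Y,Z)=\sup_{y\in Y}\inf_{z\in Z}\|y-z\|$. If $N(Y,\varepsilon)$ is the
least number of balls of radius $\varepsilon$ that cover $Y$, the \emph{fractal
dimension} of $Y$ is
\[
\df(Y)=\limsup_{\varepsilon\to0}\frac{\log N(Y,\varepsilon)}{\log(1/\varepsilon)}.
\]
The \emph{global attractor} is the compact set $\A\subset X$ such that
$S(t)\A=\A$ for all $t\ge0$ and $\dist(S(t)X,\A)\to0$ as $t\to\infty$. These
properties make it the largest invariant set and the smallest closed attracting
set, so there is at most one.

The three theorems below contain Theorems 4, 6, and 8 of \cite{IM}, in the
numbering of the arXiv version.

\begin{theorem}[Global attractor]\label{thm:ga}
The global attractor $\A$ of $(X,S(t))$
\begin{enumerate}
\item[(i)] exists and is connected;
\item[(ii)] satisfies $\df(\A)<\infty$.
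\end{enumerate}
\end{theorem}

The next statement includes positive invariance, which is not claimed in
\cite{IM}.

\begin{theorem}[Exponential attractor]\label{thm:ea}
There is a compact set $\A'\subset X$ with $\df(\A')<\infty$ such that, for all
$t\ge0$,
\[
S(t)\A'\subset\A'\qquad\text{and}\qquad
\dist(S(t)X,\A')\le 2^{1-t}|\Omega|^{1/2}.
\]
\end{theorem}

\begin{theorem}[Equilibria]\label{thm:eq}\leavevmode
\begin{description}
\item[Existence.] Problem \eqref{CH} has an equilibrium.
\item[Convergence, Case 1.] Suppose that $g\ge0$ and that for each
$\kappa\in(0,1)$ there is $m_\kappa>0$ with
\begin{equation}\tag{A}\label{hA}
g(x,s)\ge m_\kappa(1-s)\qquad\text{for a.a. }x\text{ and all }s\in[\kappa,1].
\end{equation}
Then $u(t)\to1$ exponentially in $H$ whenever $u_0\neq0$. The same holds for
$u_0=0$ if $g(\cdot,0)>0$ on a set of positive measure.

Suppose instead that $g\le0$ and that for each $\kappa\in(0,1)$ there is
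$m_\kappa>0$ with
\begin{equation}\tag{B}\label{hB}
g(x,s)\le-m_\kappa s\qquad\text{for a.a. }x\text{ and all }s\in[0,1-\kappa].
\end{equation}
Then $u(t)\to0$ exponentially in $H$ whenever $u_0\ne1$. The same holds for
$u_0=1$ if $g(\cdot,1)<0$ on a set of positive measure.
\item[Convergence, Case 2.] If $\partial_sg\le-\lambda$ a.e.\ for some
$\lambda>L^2/2$, then there is exactly one equilibrium $u^*$, and every solution
converges to it exponentially in $H$.
\end{description}
\end{theorem}

As in \cite{IM}, this covers the three model reactions.

\begin{corollary}
Let $\alpha,\beta,\sigma\in L^\infty(\Omega)$ have positive essential infimum,
and let $h\in X$. The following limits hold in $H$ at an exponential rate.
\begin{enumerate}
\item[(i)] For $g=\alpha u(1-u)$, $u(t)\to1$ unless $u_0$ is the equilibrium $0$.
\item[(ii)] For $g=\beta(h-u)$ with $\operatorname{ess\,inf}\beta>L^2/2$, $u(t)$
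tends to the unique equilibrium.
\item[(iii)] For $g=-\sigma u$, $u(t)\to0$.
\end{enumerate}
\end{corollary}

Indeed, these reactions fall under \eqref{hA}, Case 2, and \eqref{hB},
respectively.

\section{The global attractor: Proof of Theorem~\ref{thm:ga}}\label{sec:ga}

Call a subset of $H$ \emph{$\delta$-separated} if any two of its points are at
distance greater than $\delta$ in $H$. Let $P(\delta)$ be the largest
cardinality of a $\delta$-separated subset of the closed unit ball of $V$. By
Rellich's theorem, $P(\delta)<\infty$ for every $\delta>0$.

\begin{lemma}[Counting]\label{count}
Let $\theta>0$ and $P=P\bigl(\theta/(2M^2)\bigr)$. Suppose that $Y\subset X$
lies in a ball of radius $r>0$ with center $a\in X$. Then $S(1)Y$ is covered by
at most $2P$ balls of radius $\theta r$ with centers in $S(1)Y$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_n\in Y$ be such that $\|S(1)y_i-S(1)y_j\|>\theta r$ for
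$i\ne j$, and put $z_i(t)=S(t)y_i-S(t)a$. For $0\le t\le1$ the map $S(1-t)$ is
$M$-Lipschitz by \eqref{key}. Therefore
\[
\|z_i(t)-z_j(t)\|=\|S(t)y_i-S(t)y_j\|>\theta r/M\qquad(i\neq j).
\]
Thus the $n$ points $z_i(t)/(2Mr)$ are $\theta/(2M^2)$-separated, and at most
$P$ of them lie in the unit ball of $V$. In other words, at each time
$\|z_i(t)\|_V>2Mr$ for at least $n-P$ indices $i$. We integrate in time and use
\eqref{key} again:
\[
4M^2r^2(n-P)\le\sum_{i=1}^n\int_0^1\|z_i(t)\|_V^2\,\mathrm dt\le nM^2r^2.
\]
Hence $n\le4P/3\le 2P$. A $\theta r$-separated subset of $S(1)Y$ of maximal
cardinality provides the centers.
\end{proof}

\subsection{Part (i): Existence}

The set $X$ is closed and convex, and lies in the ball of radius
$R:=|\Omega|^{1/2}$ centered at $0\in X$. Lemma~\ref{count} with $Y=X$ and
arbitrary $\theta$ shows that $S(1)X$ is totally bounded. So the sets
\[
X_t:=\overline{S(t)X},\qquad t\ge1,
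\]
are compact. They are also nonempty and connected, and they decrease with $t$.
Consequently $\A:=\bigcap_{t\ge1}X_t$ is nonempty, compact, and connected, and
each neighborhood of $\A$ contains $X_t$ for large $t$. The last property is
attraction. A continuous map commutes with decreasing intersections of compact
sets, so
\[
S(s)\A=\bigcap_{t\ge1}S(s)X_t=\bigcap_{t\ge1}X_{t+s}=\A
\qquad\text{for all }s\ge0 .
\]

\subsection{Part (ii): Finite fractal dimension}

Let $\nu=2P\bigl(1/(4M^2)\bigr)\ge2$ be the bound of Lemma~\ref{count} for
$\theta=1/2$. For each integer $n\ge0$ there is a set $E_n$ such that
\begin{equation}\label{nets}
E_n\subset S(n)X,\qquad\#E_n\le\nu^n,\qquad\dist(S(n)X,E_n)\le2^{-n}R.
\end{equation}
Indeed, take $E_0=\{0\}$. Given $E_n$, apply Lemma~\ref{count} to the part of
$S(n)X$ within distance $2^{-n}R$ of each $a\in E_n$, and let $E_{n+1}$ consist
of all the resulting centers.

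Since $\A=S(n)\A\subset S(n)X$, we get $N(\A,2^{-n}R)\le\nu^n$ for all $n$.
Hence $\df(\A)\le\log_2\nu$, and Theorem~\ref{thm:ga} is proved.\qed

\begin{remark}
A shorter time step gives an explicit bound, which we shall not need. Put
$\tau=(1+\Lambda)^{-1}$ and $\|z\|_\tau^2=\|z\|^2+\tau\|\nabla z\|^2$. By
\eqref{diff}, the semigroup $S(\tau t)$ satisfies \eqref{key} with $M=e$ and
with $\|\cdot\|_\tau$ in place of $\|\cdot\|_V$. So $\df(\A)\le\log_2(2P)$,
where $P$ now counts $\delta$-separated points in the unit ball of
$\|\cdot\|_\tau$, and $\delta=1/(4e^2)$. Let $k$ be the number of Neumann
eigenvalues of $-\Delta$ not exceeding $16/(\delta^2\tau)$. Projection onto the
corresponding eigenfunctions moves each point of that ball by at most
$\delta/4$. The projected points are $\delta/2$-separated in a $k$-dimensional
unit ball, so $P\le(1+4/\delta)^k$ by comparison of volumes. Weyl's bound
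$k\le c_\Omega\tau^{-d/2}$ then yields $\df(\A)\le C_\Omega(1+\Lambda)^{d/2}$.
\end{remark}

\section{Exponential attractor: Proof of Theorem~\ref{thm:ea}}\label{sec:ea}

The sets $E_n$ already attract at an exponential rate. To get positive
invariance we add their forward orbits, as in \cite{EFNT}, and for this we need
H\"older continuity in time.

\begin{lemma}\label{holder}
There is $C_1$ such that $\|S(h)b-b\|\le C_1h^{1/2}$ for all $b\in S(1)X$ and
$h\ge0$.
\end{lemma}

\begin{proof}
Let $u$ be a solution with $u(1)=b$, and let $a\in X\cap V$. Test \eqref{weak}
with $2(u-a)$. Since $J(u)$, $g(u)$, and $u-a$ are bounded, Young's inequality
gives
\[
\ddt\|u-a\|^2+\|\nabla u\|^2\le C\bigl(1+\|\nabla a\|^2\bigr),
\]
with $C$ independent of $u$ and $a$. The choice $a=0$ shows that there is
$s\in(0,1)$ with $u(s)\in V$ and $\|\nabla u(s)\|^2\le C+|\Omega|$. The choice
$a=u(s)$ then gives $\|u(s+h)-u(s)\|^2\le C(1+C+|\Omega|)h$. It remains to apply
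the $M$-Lipschitz map $S(1-s)$.
\end{proof}

Define
\[
\A':=\overline{\{S(t)a:\ t\ge0,\ a\in E_n,\ n\ge1\}}.
\]
This is a closed subset of $X_1$, hence compact. It is positively invariant
because each $S(t)$ is continuous. If $1\le n\le t<n+1$, then
$S(t)X\subset S(n)X$, and \eqref{nets} gives
$\dist(S(t)X,\A')\le2^{-n}R\le2^{1-t}R$. For $t<1$ the same bound holds because
$X$ has diameter $R$.

To estimate the dimension, fix an integer $k\ge1$ and consider a point $S(t)a$
with $a\in E_n$, $n\ge1$. If $n\ge k$ or $t\ge k$, it belongs to $S(k)X$, which
is covered by $\nu^k$ balls of radius $2^{-k}R$. Otherwise it lies on one of the
arcs
\[
\{S(t)a:\ 0\le t\le k\},\qquad a\in E_1\cup\dots\cup E_{k-1}.
\]
There are at most $k\nu^k$ such arcs, all contained in $S(1)X$. By
Lemma~\ref{holder}, each is covered by the $k4^k$ balls of radius $2^{-k}C_1$
centered at $S(j4^{-k})a$, $0\le j<k4^k$. A finite union of balls is closed, so
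\[
N\bigl(\A',2^{-k}(R+C_1)\bigr)\le\nu^k\bigl(1+k^24^k\bigr).
\]
Therefore $\df(\A')\le2+\log_2\nu$.\qed

\section{Equilibria: Proof of Theorem~\ref{thm:eq}}\label{sec:eq}

\subsection{Existence}

We use the usual truncation $\pi s=\min\{1,\max\{0,s\}\}$. Define $A:V\to V^*$
and $\Phi:H\to V^*$ by
\[
\langle Au,\psi\rangle=(u,\psi)+(\nabla u,\nabla\psi),\qquad
\langle\Phi(u),\psi\rangle=(\pi u+g(\pi u),\psi)-(J(\pi u),\nabla\psi).
\]
The map $A$ is the Riesz isomorphism. By (G) and \eqref{J}, $\Phi$ is Lipschitz
and has bounded range. For $X$-valued $u$, equation \eqref{weak} reads
$\dot u+Au=\Phi(u)$.

Let $u\in V$ and $\eta=u-\pi u$. On $\{0\le u\le1\}$ we have $\nabla\eta=0$
a.e. Elsewhere $\nabla\eta=\nabla u$ a.e.\ and $J(\pi u)=0$. Moreover,
$g(\pi u)\eta\le0$ by (G). Hence
\begin{equation}\label{sign}
\langle Au-\Phi(u),\eta\rangle=\|\eta\|_V^2-(g(\pi u),\eta)\ge\|\eta\|_V^2.
\end{equation}

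The map $A^{-1}\Phi$ sends $H$ continuously into a closed ball of $V$, which is
convex and compact in $H$. By Schauder's theorem it has a fixed point $u\in V$.
Then $Au=\Phi(u)$, and \eqref{sign} forces $u=\pi u$. So $u$ is an equilibrium.

\subsection{Convergence to equilibria}

\subsubsection{Case 1}

Since $J(1-u)=-J(u)$, the function $1-u$ solves \eqref{CH} with the reaction
$-g(x,1-s)$. This exchanges the two halves of Case 1, so we may assume $g\ge0$
and \eqref{hA}. By (G), $g(\cdot,1)=0$, and the constant $1$ is an equilibrium.
Put
\[
U=1-u,\qquad G=\int_\Omega g(u)\ge0.
\]
We use \eqref{diff} for the solutions $1$ and $u$, together with $U^2\le U$, and
we take $\psi=1$ in \eqref{weak}. The results are
\begin{equation}\label{two}
\ddt\|U\|^2+\|\nabla u\|^2\le\Lambda\int_\Omega U,\qquad
\ddt\int_\Omega U=-G.
\end{equation}
In particular, $\bar u$ is nondecreasing.

Suppose first that $u_0\ne0$, and set $\kappa=\bar u_0/3\in(0,1/3]$ and
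$m=m_\kappa$. Fix a time at which $u\in V$, and let
\[
\phi=\pi(2-u/\kappa),\qquad D=\{\kappa<u<2\kappa\}.
\]
Thus $\phi=1$ on $\{u\le\kappa\}$, $\phi=0$ on $\{u\ge2\kappa\}$, and
$|\nabla\phi|=\kappa^{-1}|\nabla u|\mathbf 1_D$. From
\[
3\kappa|\Omega|\le\int_\Omega u\le2\kappa|\Omega|+|\{u\ge2\kappa\}|
\]
we see that $\phi$ vanishes on a set of measure at least $\kappa|\Omega|$.
Poincar\'e's inequality in $L^1(\Omega)$, with constant $c_P$, therefore gives
\[
\kappa\int_\Omega\phi\le\int_{\{\phi=0\}}\bar\phi
\le\int_\Omega|\phi-\bar\phi|\le c_P\int_\Omega|\nabla\phi|
\le\frac{c_P}\kappa\,|D|^{1/2}\|\nabla u\|.
\]
By \eqref{hA}, $g(u)\ge m/3$ on $D$, so $|D|\le3G/m$. Also by \eqref{hA},
$U\le\phi+g(u)/m$ a.e.\ in $\Omega$. Combining these facts,
\[
\int_\Omega U\le\frac{c_P}{\kappa^2}\Bigl(\frac{3G}m\Bigr)^{1/2}\|\nabla u\|
+\frac Gm.
\]
By Young's inequality there is a constant $B>0$, independent of time, such that
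\[
(\Lambda+1)\int_\Omega U\le\|\nabla u\|^2+BG.
\]
In view of \eqref{two}, the function $W=\|U\|^2+B\int_\Omega U$ satisfies
\[
\ddt W\le\Lambda\int_\Omega U-\|\nabla u\|^2-BG\le-\int_\Omega U\le-\frac W{1+B}.
\]
Hence $\|1-u(t)\|^2\le W(0)e^{-t/(1+B)}$.

Now let $u_0=0$, and let $g(\cdot,0)>0$ on a set of positive measure. If
$u(1)=0$, the monotonicity of $\bar u$ would give $u=0$ on $[0,1]$, and then
\eqref{two} would give $\int_\Omega g(\cdot,0)=0$, a contradiction. So
$u(1)\neq0$, and the preceding argument applies from time $1$ on.

\subsubsection{Case 2}

Here we argue as in \cite{IM}. Let $u^*$ be an equilibrium and $z=u-u^*$. The
hypothesis gives $(g(u)-g(u^*),z)\le-\lambda\|z\|^2$, so the first inequality in
\eqref{diff} yields
\[
\|u(t)-u^*\|\le e^{-(\lambda-L^2/2)t}\|u_0-u^*\|.
\]
Taking for $u$ a second equilibrium shows that $u^*$ is unique. This completes
the proof of Theorem~\ref{thm:eq}.\qed

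\section*{Appendix}

Existence of solutions was proved in \cite{MR} for $0<\bar u_0<1$. We include a
standard argument that covers all of $X$ under our hypotheses. It relies on the
linear theorem of Lions \cite[Ch.~3]{LM}: for $F\in L^2(0,T;V^*)$ and
$u_0\in H$, the problem $\dot u+Au=F$, $u(0)=u_0$ has exactly one solution in
$L^2(0,T;V)\cap H^1(0,T;V^*)$.

\begin{lemma}\label{wp}
For every $u_0\in X$, problem \eqref{CH} has a weak solution.
\end{lemma}

\begin{proof}
Let $C$ be the Lipschitz constant of $\Phi$. To $y\in C([0,T];H)$ associate the
solution $u$ of $\dot u+Au=\Phi(y)$, $u(0)=u_0$. Testing the difference of two
such equations with $2(u_1-u_2)$ gives
$\ddt\|u_1-u_2\|^2\le C^2\|y_1-y_2\|^2$. So $y\mapsto u$ is a contraction on
$C([0,T];H)$ when $C^2T<1$. Since $T$ does not depend on the datum, we obtain a
solution of $\dot u+Au=\Phi(u)$ for all $t\ge0$.

Put $\eta=u-\pi u$. The chain rule
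$\ddt\|\eta\|^2=2\langle\dot u,\eta\rangle$ is clear for $u\in C^1([0,T];V)$. It
extends to our $u$ by density, because $u\mapsto u-\pi u$ is continuous on $H$
and bounded on $V$. By \eqref{sign}, $\|\eta\|$ is nonincreasing. As
$\eta(0)=0$, the function $u$ takes values in $X$, and so it satisfies
\eqref{weak}.
\end{proof}

\end{document}
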